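\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Gradient bounds for parabolic systems without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded weak solutions $u:\Omega_T\to\R^N$ of
\[
u_t-\dive\Big(F'(|Du|)\frac{Du}{|Du|}\Big)=0,
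\]
where $F$ is convex. The known gradient bounds for such systems require a positive lower bound on $F''(s)$ for large $s$. We show that no such bound is needed. If $sF''(s)\le CF'(s)$ for large $s$, then $Du$ is locally bounded for every superlinear $F$, even if $F$ is affine on arbitrarily long intervals. The same is true at linear growth, unless $F'(\infty)-F'(s)=O(s^{-1}\log^2s)$. For periodic solutions the upper bound on $F''$ can be dropped too, and we obtain a gradient estimate for an arbitrary convex $F$. The threshold is optimal up to the logarithm: we prove that all solutions are instantly regularized from $BV$ to $W^{1,1}$ if and only if $\int^\infty(F'(\infty)-F'(s))\,ds=\infty$. The system is never differentiated. Instead, we run De Giorgi's iteration on the $L^2$-distance of $u$ from the maps with a given gradient bound.
\end{abstract}

\maketitle

\section{Introduction}

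The subject of this paper is the spatial Lipschitz continuity of bounded weak solutions $u:\Omega_T\to\R^N$ to
\begin{equation}\label{eq:syst}
\partial_tu-\dive\Big(F'(|Du|)\frac{Du}{|Du|}\Big)=0\qquad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, $N\ge1$, and $F:[0,\infty)\to[0,\infty)$ is convex, with $F(0)=0$ and $F\not\equiv0$. We write $F'$ for the right derivative and $F'_\infty\in(0,\infty]$ for its limit at infinity. We ask how much ellipticity a gradient bound really needs.

Three examples show the ways in which ellipticity can be lost:
\begin{gather}
F(s)=\tfrac1p(s-1)_+^p,\qquad p>1,\label{eq:ex1}\\
F'(s)=1-(1+s)^{1-\mu},\qquad\mu>1,\label{eq:ex2}\\
F\text{ is affine on intervals }[a_j,b_j]\text{ with }a_j\to\infty.\label{eq:ex3}
\end{gather}
The first comes from congested transport and degenerates on the unit ball. The second has linear growth, so its solutions are a priori only of bounded variation. The area integrand $\sqrt{1+s^2}-1$ behaves like the case $\mu=3$. In the third, every scalar function $U(x_1)$ with $a_j<U'<b_j$ is a stationary solution. Second derivatives are then out of control at arbitrarily large gradients, and Lipschitz continuity is the most one can hope for.

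Let us review what is known. The gradient theory for systems with radial structure starts with Uhlenbeck \cite{U} in the elliptic case and with DiBenedetto and Friedman \cite{DF} in the parabolic one. Parabolic systems with $sF''\approx F'$ are treated in \cite{DSS,OSS}. Since the work of Chipot and Evans \cite{CE} it has been understood that ellipticity matters only for large gradients; see \cite{Bra,CGHP} for \eqref{eq:ex1} and \cite{Bo,KM} for parabolic problems. Ambrosio and B\"auerlein \cite{AB}, whose paper is our starting point, proved gradient bounds for parabolic systems with $F''(s)\approx(s-1)^{p-2}$ for $s>1$ and any $p>1$. Continuity results for related problems followed in \cite{BDGP,St,Ts}. For stationary problems with slow or linear growth we refer to \cite{BS,Bi,MP}. As far as we know, every gradient bound for parabolic systems in the literature assumes a pointwise lower bound on $F''$ for all large arguments.

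For a single equation of linear growth, the condition $\int^\infty sF''(s)\,ds=\infty$ is known to be decisive. Bertsch and Dal Passo \cite{BD} found that jumps can persist in one space dimension when it fails. Andrews and Clutterbuck \cite{AC} showed that it characterizes time-interior gradient estimates for smooth periodic solutions. It also governs the solvability of the stationary Dirichlet problem \cite{BBM}. These results rest on comparison principles, which systems do not have.

We prove that pointwise ellipticity can be replaced by one increment of $F'$ at one level. Put
\[
\gamma(s):=1-\frac{F'(s)}{F'_\infty},
\]
so that $\gamma\equiv1$ when $F$ is superlinear. Weak solutions are defined in Section~\ref{sec:prelim}, and are locally bounded by definition. Condition \eqref{H} below is the upper bound $sF''\le(q-1)F'$ for $s\ge s_0$.

\begin{thm}\label{thm:main}
Assume \eqref{H}, and let $u$ be a weak solution of \eqref{eq:syst}.
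\begin{enumerate}
\item[(a)] There is a constant $c=c(n,N,q)$ with the following property. Let $|u|\le M$ in $B_r(x_0)\times(t_0-\tau,t_0)\subset\Omega_T$. Suppose that $\lambda\ge2s_0$ and $\delta\in(0,1]$ satisfy $F'(2\lambda)\ge(1+\delta)F'(\lambda)$ and
\begin{equation}\label{eq:size}
\delta\lambda^2r^2\ge cM^2\log^5\frac2\delta,\qquad
\delta\lambda F'(\lambda)\,\tau\ge cM^2\log^2\frac2\delta .
\end{equation}
Then
\[
|Du|\le2\lambda\qquad\text{in }B_{r/2}(x_0)\times(t_0-\tau/2,t_0).
\]
\item[(b)] We have $Du\in L^\infty_\loc(\Omega_T,\R^{Nn})$ whenever $F$ is superlinear and, more generally, whenever
\begin{equation}\label{eq:crit}
\limsup_{s\to\infty}\frac{s\,\gamma(s)}{\log^2s}=\infty .
\end{equation}
\item[(c)] If $\limsup_{s\to\infty}s^2\gamma(s)/\log^5s=\infty$, then the conclusion of {\rm(a)} holds for some $\lambda$ and some waiting time $\tau$ depending only on $n,N,F,M,r$.
\end{enumerate}
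\end{thm}

Part (b) allows \eqref{eq:ex3} with no restriction on the lengths of the intervals. For \eqref{eq:ex1}, part (a) gives
\[
|Du|\le c(n,N,p)\big[1+M/r+(M^2/\tau)^{1/p}\big]
\]
by one argument for all $p>1$. For \eqref{eq:ex2}, part (b) applies when $\mu<2$ and part (c) when $\mu<3$. Beyond the exponent $\mu=3$, even stationary problems of linear growth can have irregular solutions \cite{DeF,Gm}. Boundedness of $u$ has to be assumed, because it fails for the $p$-Laplacian with $p$ close to $1$ \cite{DiB}.

Condition \eqref{H} serves only to localize. For periodic solutions nothing beyond convexity is required: $F$ may be piecewise affine, $F'$ may be a Cantor function, and the growth may be arbitrarily fast or slow.

\begin{thm}\label{thm:per}
Let $u$ be a weak solution of \eqref{eq:syst} on $(\R^n/\ell\mathbb Z^n)\times(0,T)$ with $|u|\le M$. If $\lambda>0$ and $F'(2\lambda)>F'(\lambda)$, then
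\[
|Du(\cdot,t)|\le2\lambda\qquad\text{whenever}\qquad
t>\frac{c(n,N)\,M^2}{\lambda\,[F'(2\lambda)-F'(\lambda)]}\,\log^2\Big(2+\frac{\ell\lambda}{M}\Big).
\]
In particular, $u(\cdot,t)$ is Lipschitz for every $t>0$ if $F$ is superlinear or satisfies \eqref{eq:crit}.
\end{thm}

For instance, bounded periodic $BV$ solutions of the system $u_t=\dive\big(Du/\sqrt{1+|Du|^2}\big)$ become Lipschitz after a time that depends only on $n,N,M,\ell$. Here one does have to wait. Our last theorem identifies exactly the integrands for which the singular part of $Du$ disappears at once.

\begin{thm}\label{thm:sob}
Let $F'_\infty<\infty$. For all $n\ge2$ and $N\ge1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\int_0^\infty\gamma(s)\,ds=\infty$;
\item[(b)] every weak solution of \eqref{eq:syst}, in any cylinder $\Omega_T$, satisfies $u(\cdot,t)\in W^{1,1}_\loc(\Omega,\R^N)$ for almost every $t$.
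\end{enumerate}
If {\rm(a)} fails, there is a bounded weak solution with a jump that persists over a time interval.
\end{thm}

Thus $\gamma(s)\approx s^{-1}\log^a s$ gives gradient bounds for $a>2$ and admits jumps for $a<-1$. We do not close this logarithmic gap for the Lipschitz bound. In particular, for $\mu=2$ we obtain instant $W^{1,1}$ regularity, but a gradient bound only after a waiting time. Unlike \cite{AB}, we do not include a right-hand side, and $F$ does not depend on $(x,t)$.

\subsection{Structural condition on the function $F$}
In Theorem~\ref{thm:main} we assume that, for some $s_0>0$ and $q\ge2$,
\begin{equation}\label{H}\tag{H}
s\mapsto s^{1-q}F'(s)\quad\text{is positive and non-increasing on }[s_0,\infty).
\end{equation}
Equivalently, $F'$ is positive and locally Lipschitz on $[s_0,\infty)$, with $sF''\le(q-1)F'$. Nothing is required on $[0,s_0]$. The autonomous integrands of \cite{AB} satisfy \eqref{H} with $s_0=2$.

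Even the radial structure is needed only in the shell $\lambda/2\le|\xi|\le3\lambda$. For smaller and for larger gradients, the integrand may be any convex function of polynomial growth that is measurable in $(x,t)$. This is the content of Theorem~\ref{thm:shell}.

\subsection{Strategy of the proof}
The usual proofs differentiate the system and estimate the truncations $(|Du|-L)_+$. This is where the lower bound on $F''$ enters. Our substitute for the truncation is $z=u-v$, where $v$ is the $L^2$-projection of $u(\cdot,t)$ onto the convex set $\{|Dv|\le L\}$.

Formally, $z$ vanishes where $|Dv|<L$. Where $|Dv|=L$, the flux of $v$ is a constant multiple of $Dv$. When tested with $z$, our operator therefore acts on $v$ like the Laplacian, and $\int\langle Dv,Dz\rangle\ge0$ by translation invariance. For $L'\ge L$ this gives
\[
\frac12\frac d{dt}\int|z|^2\,dx+[F'(L')-F'(L)]\int(|Du|-L')_+\,dx\le0 .
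\]
The second ingredient is a Sobolev-type inequality. It bounds $\int|z|^2$ by a superlinear power of $\int(|Du|-L)_+$, \emph{with the same $L$ on both sides}. Since nothing is lost in $L$, the iteration needs increments of $F'$ only, however these are distributed.

Several of the tools have classical origins. Projections onto invariant convex sets are standard in the theory of gradient flows \cite{Bre}, and they were used for gradient constraints by Brezis and Stampacchia \cite{BSt}. The Sobolev-type inequality starts from the Lipschitz truncation of Acerbi and Fusco \cite{AF}. It is related to M\"uller's sharp truncation theorem \cite{Mu}. Its main step is a vectorial version of the estimates for transport densities of De Pascale, Evans and Pratelli \cite{DEP}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the notion of solution and two algebraic inequalities. In Section~\ref{sec:proj} we approximate the projection, and in Section~\ref{sec:dist} we prove the Sobolev-type inequality. The Caccioppoli-type inequality and the iteration occupy Section~\ref{sec:local}. Theorems~\ref{thm:main} and~\ref{thm:per} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sob} in Section~\ref{sec:sob}.

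\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Vectors and matrices carry the Euclidean norm $|\cdot|$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\R^{Nn}$. Unless stated otherwise, $C$ depends only on $n$ and $N$, and on $q$ when \eqref{H} is in force. We write $u(t)=u(\cdot,t)$ and $K_r=(-r,r)^n$. The subdifferential of $F$ is $\partial F$, and $F^*(b)=\sup_{s\ge0}(bs-F(s))$.

The letter $K$ denotes an open cube or a flat torus $\R^n/\ell\mathbb Z^n$. Even reflection turns a map on a cube into a map on a torus of twice the side, and it creates no jumps. For $L>0$ we set
\[
\Lip_L(K):=\{v\in W^{1,\infty}(K,\R^N):|Dv|\le L\text{ a.e.}\}.
\]
If $DU$ is a measure, $DU=\nabla U\,dx+D^sU$ is its Lebesgue decomposition. The two quantities in our iteration are
\begin{align*}
\DD(U;K,L)&:=\min_{v\in\Lip_L(K)}\int_K|U-v|^2\,dx,\\
\EE(U;K,L)&:=\int_K(|\nabla U|-L)_+\,dx+|D^sU|(K),
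\end{align*}
with $\EE=\infty$ if $U\notin BV(K,\R^N)$. The functional $\EE$ is convex and lower semicontinuous in $L^1$; see \cite{AFP}. On a torus it does not increase under mollification.

\subsection{Weak solutions and their mollification}
If the spatial gradient $Du$ is a Radon measure on $\Omega_T$, then $F(|Du|)$ denotes the measure $F(|\nabla u|)\,dx\,dt+F'_\infty|D^su|$, with the convention $\infty\cdot0=0$. The next definition covers linear growth and integrands with corners.

\begin{defn}\label{def:sol}
A map $u\in C^0((0,T);L^2_\loc(\Omega,\R^N))\cap L^\infty_\loc(\Omega_T,\R^N)$ is a \emph{weak solution} of \eqref{eq:syst} if $Du$ is a Radon measure and there is $\sigma\in L^1_\loc(\Omega_T,\R^{Nn})$ such that $\partial_tu=\dive\sigma$ in distributions and
\begin{equation}\label{eq:energy}
\int\varphi\,dF(|Du|)+\iint\varphi F^*(|\sigma|)\,dx\,dt\le
\iint\Big(\tfrac12|u|^2\partial_t\varphi-\langle\sigma,u\otimes D\varphi\rangle\Big)dx\,dt
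\end{equation}
for all non-negative $\varphi\in C_0^\infty(\Omega_T)$. The same definition is used when $\Omega$ is a torus.
\end{defn}

A subscript $\eps$ denotes standard mollification in $(x,t)$. Given a weak solution, we always write
\[
w:=u_\eps,\qquad\varsigma:=\sigma_\eps,\qquad
e:=F(|Dw|)+F^*(|\varsigma|)-\langle\varsigma,Dw\rangle\ge0 .
\]
Then $\partial_tw=\dive\varsigma$ classically, and $w(t)\to u(t)$ in $L^2_\loc$ for every $t$.

\begin{lem}\label{lem:moll}
We have $e\to0$ in $L^1_\loc(\Omega_T)$ as $\eps\to0$, and
\begin{equation}\label{eq:subgrad}
\langle\varsigma,Dw-\xi\rangle\ge F(|Dw|)-F(|\xi|)-e\qquad\text{for all }\xi\in\R^{Nn}.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq:subgrad} is Young's inequality $\langle\varsigma,\xi\rangle\le F(|\xi|)+F^*(|\varsigma|)$. Testing $\partial_tw=\dive\varsigma$ with $\varphi w$ gives
\begin{equation}\label{eq:molli}
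\iint\varphi\langle\varsigma,Dw\rangle\,dx\,dt=\iint\Big(\tfrac12|w|^2\partial_t\varphi-\langle\varsigma,w\otimes D\varphi\rangle\Big)dx\,dt,
\end{equation}
which converges to the right-hand side of \eqref{eq:energy}. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
F(|Dw|)+F^*(|\varsigma|)\le\big(F(|Du|)+F^*(|\sigma|)\big)_\eps .
\end{equation}
Hence \eqref{eq:energy} yields $\limsup_{\eps\to0}\iint\varphi e\,dx\,dt\le0$.
\end{proof}

\begin{rem}
Bounded weak solutions in the usual sense, such as those of \cite{AB}, satisfy Definition~\ref{def:sol}. Indeed, let $Du$ be a function, let $\sigma$ be a subgradient of $F(|\cdot|)$ at $Du$, and let $\langle\sigma,Du\rangle\in L^1_\loc$. Then $F(|Du|)+F^*(|\sigma|)=\langle\sigma,Du\rangle$, so $|\langle\varsigma,Dw\rangle|\le\langle\sigma,Du\rangle_\eps$ by \eqref{eq:jensen}. Generalized dominated convergence in \eqref{eq:molli} gives equality in \eqref{eq:energy}. At linear growth, \eqref{eq:energy} expresses the customary extremality relation between $\sigma$ and $Du$; compare \cite{ACM}.
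\end{rem}

\subsection{Algebraic inequalities}

\begin{lem}\label{lem:alg}
Let $0<L\le L'$, $b\in\partial F(L)$, $b'\in\partial F(L')$ and $b\le b'$. Let $\xi,\Xi,\nu\in\R^{Nn}$ with $|\nu|=1$. Then
\begin{equation}\label{eq:alg1}
F(|\xi|)-F(L)-b\langle\nu,\xi-L\nu\rangle\ge(b'-b)(|\xi|-L')_+ .
\end{equation}
If moreover \eqref{H} holds with $s_0=\frac12$, $F'(1)=1$ and $1\le L\le2$, then
\begin{equation}\label{eq:alg2}
F(|L\nu-\Xi|)-F(L)+b\langle\nu,\Xi\rangle\le C(|\Xi|^2+|\Xi|^q).
\end{equation}
\end{lem}

\begin{proof}
The left-hand side of \eqref{eq:alg1} is at least $F(|\xi|)-F(L)-b(|\xi|-L)$, which is non-negative. In addition,
\[
F(|\xi|)\ge F(L')+b'(|\xi|-L')\ge F(L)+b(|\xi|-L)+(b'-b)(|\xi|-L').
\]
This proves \eqref{eq:alg1}. Under the further assumptions, $F'$ and $F''$ are bounded by $C$ on $[\frac12,\frac52]$. So \eqref{eq:alg2} follows from Taylor's formula if $|\Xi|\le\frac12$. If $|\Xi|>\frac12$, it follows from $F(s)\le(1+s)^q$ and $b\le2^{q-1}$.
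\end{proof}

\section{A family of regularized projections}\label{sec:proj}

A \emph{weight} on a cube $K$ is a Lipschitz function $\eta$ with $0<\eta\le1$ in $K$ and $\eta=0$ on $\partial K$. On a torus the only weight is $\eta\equiv1$. The set $\Lip_L(K)$ is closed and convex in $L^2(K,\eta\,dx)$, and we denote the nearest point projection onto it by $\Pi$. We approximate $\Pi$ by a widely degenerate penalization.

\begin{lem}\label{lem:proj}
Let $L>0$, and let $U:K\to\R^N$ be Lipschitz with $|U|\le1$. There are maps $v_k\in W^{1,2}(K,\R^N)$ with $|v_k|\le1$ such that $z_k:=U-v_k$ and $\Sigma_k:=\{|Dv_k|>L\}$ satisfy:
\begin{enumerate}
\item[(i)] $v_k\to\Pi U$ and $(|Dv_k|-L)_+\to0$ in $L^2(K)$;
\item[(ii)] $z_k=0$ and $Dz_k=0$ almost everywhere in $K\setminus\Sigma_k$;
\item[(iii)] $\int_K\langle Dv_k,D(\eta z_k)\rangle\,dx\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K$ is a cube, we reflect $U$ and $\eta$ evenly and work on the resulting torus. Consider, on $W^{1,2}$, the functional
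\[
v\mapsto\int\Big(\eta|U-v|^2+k(|Dv|-L)_+^2\Big)dx .
\]
It does not increase when $v$ is composed with the projection onto the closed unit ball of $\R^N$. It is strictly convex, because $\eta>0$ almost everywhere. Hence it has a unique minimizer $v_k$, which satisfies $|v_k|\le1$ and inherits the reflection symmetries. Comparison with $\Pi U$ gives
\[
\int_K\Big(\eta|z_k|^2+k(|Dv_k|-L)_+^2\Big)dx\le\int_K\eta|U-\Pi U|^2dx .
\]
Thus $(v_k)$ is bounded in $W^{1,2}$, and each of its $L^2$-limit points is an element of $\Lip_L(K)$ nearest to $U$. This proves (i).

The Euler--Lagrange system is
\[
\eta z_k=-\dive X,\qquad X:=kG(Dv_k),\qquad G(\xi):=(|\xi|-L)_+\frac\xi{|\xi|}.
\]
The map $G$ is the identity minus the projection onto a ball. Therefore $|G(\xi)-G(\xi')|^2\le\langle G(\xi)-G(\xi'),\xi-\xi'\rangle$. If $\Delta_h$ is a difference quotient in a coordinate direction, we obtain on the torus
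\[
\frac1k\int|\Delta_hX|^2dx\le\int\langle\Delta_hX,\Delta_hDv_k\rangle\,dx=\int\Delta_h(\eta z_k)\cdot\Delta_hv_k\,dx .
\]
Both $\eta z_k$ and $v_k$ belong to $W^{1,2}$. Letting $h\to0$ and summing over the directions, we find that $X\in W^{1,2}$ and, by symmetry, that (iii) holds. Finally, $DX=0$ almost everywhere on $\{X=0\}$, which is the complement of $\Sigma_k$. Hence $z_k=0$ almost everywhere on this set, and so is $Dz_k$.
\end{proof}

\section{The distance from Lipschitz maps}\label{sec:dist}

The following estimate takes the place of Sobolev's inequality. It does not involve the system.

\begin{prop}\label{prop:dist}
Let $K$ be a cube or a torus of side at least $1$, and let $1\le L\le2$. Let $U\in BV(K,\R^N)$ with $|U|\le1$, and put $E:=\EE(U;K,L)$. Then
\[
\DD(U;K,L)\le C\,E\,\min\{1,E\}^\kappa,\qquad\kappa:=\frac2{3(n+2)} .
\]
\end{prop}

\begin{proof}
By reflection and mollification we may assume that $K$ is a torus and that $U$ is smooth.

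\emph{Step 1: reduction to a Lipschitz map.} Let $\mathcal M$ be the maximal operator and $A:=\{\mathcal M((|DU|-L)_+)>1\}$. The weak type estimate gives $|A|\le CE$. Outside $A$ we have $\mathcal M(|DU|)\le3$. Hence $U$ is $C$-Lipschitz on $K\setminus A$, by the standard inequality
\[
|U(x)-U(y)|\le C|x-y|\big(\mathcal M(|DU|)(x)+\mathcal M(|DU|)(y)\big).
\]
We extend $U|_{K\setminus A}$ componentwise to $K$ and project onto the unit ball. This yields a map $W$ with $W=U$ outside $A$, $|W|\le1$ and $|DW|\le C$. It follows that $\|U-W\|_{W^{1,1}}\le CE$. Since $|U-W|\le2$ and the side of $K$ is at least $1$, Sobolev's inequality gives
\begin{equation}\label{eq:trunc}
\int|U-W|^2dx\le C\min\{E,E^{\frac n{n-1}}\}.
\end{equation}
Moreover, $H:=(|DW|-L)_+$ satisfies
\begin{equation}\label{eq:Hbound}
0\le H\le C,\qquad\int H\,dx\le CE .
\end{equation}

\emph{Step 2: a bound for the Lagrange multiplier.} Put $a_k(s):=k\min\{1,(s-L)_+\}$ and $\Phi_k(s):=\int_0^sy\,a_k(y)\,dy$. Note that $\Phi_k(s)\ge\frac k2(s-L)_+^2$. Let $v=v_k$ minimize
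\begin{equation}\label{eq:pen}
\int\Big(\frac12|W-v|^2+\Phi_k(|Dv|)+\frac1{2k}|Dv|^2\Big)dx
\end{equation}
over $W^{1,2}(K,\R^N)$. As before, $|v|\le1$. With $g:=|Dv|$ and $a:=a_k(g)$ we have
\begin{equation}\label{eq:EL}
z:=W-v=-\dive\big((a+\tfrac1k)Dv\big).
\end{equation}
The vector field in \eqref{eq:EL} is Lipschitz and strongly monotone, so $v\in W^{2,2}$ by difference quotients. The function $a$ is bounded, and $Da=0$ almost everywhere on $\{g\ge L+1\}$. Hence $a^iDv\in W^{1,2}$ for every integer $i\ge0$.

Let $p\in\{2,4\}$, $\alpha:=a+\frac1k$ and $\beta:=a^{p-1}$. Two integrations by parts, justified by density, give
\begin{align*}
\int\dive(\alpha Dv)\cdot\dive(\beta Dv)\,dx
&=\sum_{j,l}\int D_l(\alpha D_jv)\cdot D_j(\beta D_lv)\,dx\\
&=\int\Big(\alpha\beta|D^2v|^2+g\,Dg\cdot D(\alpha\beta)+(Dv\,D\alpha)\cdot(Dv\,D\beta)\Big)dx .
\end{align*}
Here $Dv\,D\alpha=\sum_jD_j\alpha\,D_jv\in\R^N$. The middle term is non-negative, since $\alpha\beta$ is a non-decreasing function of $g$. Put
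\[
I:=\int\big(a^p|D^2v|^2+a^{p-2}|Dv\,Da|^2\big)dx,
\]
with $a^0:=1$. Then \eqref{eq:EL} implies
\[
I\le-\int z\cdot\dive(a^{p-1}Dv)\,dx\le C\Big(\int a^{p-2}|z|^2dx\Big)^{1/2}I^{1/2}.
\]
On the other hand, $g\ge1$ where $a>0$, and $|v|\le1$. Therefore
\[
\int a^p\,dx\le\int a^pg^2\,dx=-\int v\cdot\big(a^p\Delta v+pa^{p-1}Dv\,Da\big)dx\le C\Big(\int a^pdx\Big)^{1/2}I^{1/2}.
\]
Together these give $\int a^p\le CI\le C\int a^{p-2}|z|^2$. By H\"older's inequality,
\begin{equation}\label{eq:mult}
\|a\|_{L^p}\le C\|z\|_{L^p},\qquad p\in\{2,4\},
\end{equation}
with $C$ independent of $k$.

\emph{Step 3: conclusion.} Where $a>0$ we have $g>L$, and so
\[
\langle Dv,DW-Dv\rangle\le g\,(|DW|-g)_+\le|DW|\,H\le CH .
\]
Testing \eqref{eq:EL} with $z$ and using \eqref{eq:mult}, we obtain
\[
\int|z|^2dx\le C\int aH\,dx+\frac1{4k}\int|DW|^2dx\le C\|z\|_{L^p}\|H\|_{L^{p'}}+\frac{C|K|}k .
\]
Comparison with $0$ in \eqref{eq:pen} shows that $(|Dv_k|-L)_+\to0$ in $L^2$. Hence a subsequence of $(v_k)$ converges boundedly almost everywhere to some $\bar v\in\Lip_L(K)$. For $\bar z:=W-\bar v$ and $Y:=\int|\bar z|^2$ we get, in view of \eqref{eq:Hbound},
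\[
Y\le C\|\bar z\|_{L^p}E^{1/p'},\qquad p\in\{2,4\}.
\]
For $p=2$ this says that $Y\le CE$. For $p=4$ we use $\|\bar z\|_{L^4}\le\|\bar z\|_{L^\infty}^{1/2}Y^{1/4}$ and find $Y\le C\|\bar z\|_{L^\infty}^{2/3}E$. Since $\bar z$ is $C$-Lipschitz and $|\bar z|\le2$, we have $\|\bar z\|_{L^\infty}^{n+2}\le CY\le CE$. Thus $Y\le CE^{1+\kappa}$ as well. The claim follows from these two bounds and \eqref{eq:trunc}, because $\kappa\le\frac1{n-1}$.
\end{proof}

\section{Local boundedness of $Du$}\label{sec:local}

In this section $u$ is a weak solution, and $w,\varsigma,e$ are as in Lemma~\ref{lem:moll}.

\subsection{Step 1: Caccioppoli-type inequalities}
Let $\eta$ be a weight on $K$ and $L>0$. Assume that $|u|\le1$ in a neighborhood of $\overline K\times[t_1,t_2]$. For small $\eps$ we define
\[
Y(t):=\int_K\eta\,|w(t)-\Pi w(t)|^2dx,\qquad t\in[t_1,t_2].
\]
For fixed $t$ we apply Lemma~\ref{lem:proj} to $U=w(t)$ and put
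\[
\nu_k:=\frac{Dv_k}{|Dv_k|}\quad\text{on }\Sigma_k,\qquad\Xi_k:=\frac{z_k\otimes D\eta}\eta .
\]

\begin{lem}\label{lem:key}
We have $|Dw(t)|\le L$ almost everywhere in $K\setminus\Sigma_k$. Moreover, $Y$ is of class $C^1$, and for every $b\ge0$,
\begin{equation}\label{eq:key}
\frac12Y'(t)+\limsup_{k\to\infty}\int_{\Sigma_k}\eta\,\langle\varsigma-b\nu_k,\,Dw-L\nu_k+\Xi_k\rangle\,dx\le0 .
\end{equation}
\end{lem}

\begin{proof}
We refer to properties (i)--(iii) of Lemma~\ref{lem:proj}. The first claim follows from (ii). In a Hilbert space, the squared distance from a closed convex set is $C^1$, with gradient $2(\mathrm{id}-\Pi)$. By (i),
\[
-\frac12Y'(t)=-\lim_{k\to\infty}\int_K\eta z_k\cdot\partial_tw\,dx=\lim_{k\to\infty}\int_K\langle\varsigma,D(\eta z_k)\rangle\,dx .
\]
By (iii) and then (ii),
\begin{align*}
\int_K\langle\varsigma,D(\eta z_k)\rangle\,dx&\ge\int_K\big\langle\varsigma-\tfrac bLDv_k,D(\eta z_k)\big\rangle dx\\
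&=\int_{\Sigma_k}\eta\,\big\langle\varsigma-\tfrac bLDv_k,\,Dw-Dv_k+\Xi_k\big\rangle dx .
\end{align*}
By (i), $\|Dv_k-L\nu_k\|_{L^2(\Sigma_k)}\to0$, while $\varsigma$, $Dw$ and $\eta\Xi_k$ are bounded uniformly in $k$. So replacing $Dv_k$ with $L\nu_k$ changes the last integral by $o(1)$.
\end{proof}

We now distinguish two normalized settings.
\begin{itemize}
\item In the \emph{local case}, \eqref{H} holds with $s_0=\frac12$, and $F'(1)=1$.
\item In the \emph{periodic case}, $\Omega$ is a torus $K$ of side $\ell\ge1$, and $F$ is arbitrary.
\end{itemize}

\begin{prop}[Caccioppoli-type inequality]\label{prop:cacc}
Let $1\le L\le L'\le2$, $b\in\partial F(L)$, $b'\in\partial F(L')$ and $b\le b'$. In the local case, assume that $|u|\le1$ near $\overline{K_r}\times[t_1,t_2]$, that $0<h<r$ and $m\ge q$, and that
\begin{equation}\label{eq:short}
\Gamma\,(t_2-t_1)\le1,\qquad\text{where }\Gamma:=(m/h)^2+(m/h)^q .
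\end{equation}
Then
\begin{multline}\label{eq:cacc}
\DD(u(t_2);K_{r-h},L)+(b'-b)\int_{t_1}^{t_2}\EE(u(t);K_{r-h},L')\,dt\\
\le C\big[\DD(u(t_1);K_r,L)+2^{-m}|K_r|\big].
\end{multline}
In the periodic case, if $|u|\le1$, then \eqref{eq:cacc} holds for all $t_1<t_2$, with every cube replaced by $K$ and without the last term.
\end{prop}

\begin{proof}
Consider the local case. We combine \eqref{eq:subgrad} for $\xi=L\nu-\Xi$ with Lemma~\ref{lem:alg}. For all unit $\nu$ and all $\Xi$ this gives
\begin{equation}\label{eq:point}
\langle\varsigma-b\nu,Dw-L\nu+\Xi\rangle\ge(b'-b)(|Dw|-L')_+-C(|\Xi|^2+|\Xi|^q)-e .
\end{equation}
On $K=K_r$ we choose $\eta=\psi^m$, where $\psi:=\min\{1,\dist(\cdot,\partial K_r)/h\}$. Since $|z_k|\le2$,
\[
\eta\,(|\Xi_k|^2+|\Xi_k|^q)\le C\Gamma\psi^{m-q}|z_k|^2\le C\Gamma\big(\eta|z_k|^2+2^{-m}\big).
\]
The last step follows by distinguishing the cases $\psi\ge\frac12$ and $\psi<\frac12$. We insert \eqref{eq:point} into \eqref{eq:key} and recall that $(|Dw|-L')_+=0$ outside $\Sigma_k$. The result is
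\[
\frac12Y'(t)+(b'-b)\,\EE(w(t);K_{r-h},L')\le C\Gamma\big(Y(t)+2^{-m}|K_r|\big)+\int_{K_r}e\,dx .
\]
Moreover,
\[
\DD(w(t);K_{r-h},L)\le Y(t)\le\DD(w(t);K_r,L).
\]
By Gronwall's lemma and \eqref{eq:short}, estimate \eqref{eq:cacc} holds for $w$, with the additional term $C\iint e$ on the right. We let $\eps\to0$, using Lemma~\ref{lem:moll}, the lower semicontinuity of $\EE$ and Fatou's lemma.

In the periodic case $\eta\equiv1$ and $\Xi_k=0$. Hence \eqref{eq:alg2} is not needed, and the terms containing $\Gamma$ are absent.
\end{proof}

\subsection{Step 2: the iteration}

\begin{prop}\label{prop:iter}
There is $\Theta\ge2$, depending only on $n,N$ and, in the local case, on $q$, such that the following holds.
\begin{enumerate}
\item[(a)] In the local case, let $F'(2)\ge F'(1)+\delta$ with $\delta\in(0,1]$, and put
\[
J:=\log_2\frac2\delta,\qquad\tau:=\frac{\Theta J^2}\delta,\qquad\varrho:=\frac{\Theta J^{5/2}}{\sqrt\delta}.
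\]
If $|u|\le1$ near $\overline{K_\varrho}\times[\bar t-\tau,\bar t]$, then $u(\bar t)\in\Lip_2(K_{\varrho/2})$.
\item[(b)] In the periodic case, let $F'(2)\ge F'(1)+1$, and put $J:=\log_2(1+\ell)$ and $\tau:=\Theta J^2$. If $|u|\le1$ and $\bar t>\tau$, then $u(\bar t)\in\Lip_2(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\omega_j:=1+j/J$ for $j\ge0$. Since $J\ge1$, we have $\sum_j\omega_j^{-2}\le2J$. With $m_0\ge q$ to be fixed, we set
\[
\delta_j:=\frac\delta{2J\omega_j^2},\qquad h_j:=\frac\varrho{8J\omega_j^2},\qquad\tau_j:=\frac\tau{2J\omega_j^{3q}},\qquad m_j:=m_0+j .
\]
Starting from $b_0:=F'(1)$, $r_0:=\varrho$ and $\theta_0:=\bar t-\tau$, we define
\[
b_{j+1}:=b_j+\delta_j,\qquad r_{j+1}:=r_j-2h_j,\qquad\theta_{j+1}:=\theta_j+\tau_j .
\]
Then $b_j\le F'(2)$, $r_j\ge\varrho/2$ and $\theta_j\le\bar t$. The gradient levels are
\[
L_j:=\min\{s\ge1:F'(s)\ge b_j\}\in[1,2].
\]
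They are non-decreasing and satisfy $b_j\in\partial F(L_j)$. They need not be distinct.

Assume that $\Theta\ge64m_0^2$. Since $m_j\le m_0J\omega_j$, we have $m_j/h_j\le(8m_0J^2/\varrho)\,\omega_j^3$, and $8m_0J^2/\varrho\le1$. Hence
\[
\big[(m_j/h_j)^2+(m_j/h_j)^q\big]\tau_j\le\frac{64m_0^2J^3\tau}{\varrho^2}=\frac{64m_0^2}\Theta\le1 .
\]
Thus \eqref{eq:short} holds for $m=m_j$ and $h=h_j$ on time intervals of length at most $\tau_j$.

Let $V:=|K_\varrho|\ge1$. We prove by induction that
\begin{equation}\label{eq:ind}
\DD(u(t);K_{r_j},L_j)\le2^{-j}V\qquad\text{for all }t\in[\theta_j,\bar t].
\end{equation}
For $j=0$ it suffices to compare with the zero map. Assume \eqref{eq:ind} for $j$, and let $t\in[\theta_{j+1},\bar t]$. We apply Proposition~\ref{prop:cacc} on $K_{r_j}\times[t-\tau_j,t]$ with the pairs $(L_j,b_j)$ and $(L_{j+1},b_{j+1})$. It provides a time $t'\in(t-\tau_j,t)$ such that
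\[
\EE(u(t');K_{r_j-h_j},L_{j+1})\le\frac{C\,2^{-j}V}{\delta_j\tau_j}=\frac{4C}\Theta\,\omega_j^{3q+2}\,2^{-j}V .
\]
By Proposition~\ref{prop:dist},
\[
\DD(u(t');K_{r_j-h_j},L_{j+1})\le\frac{CP}\Theta\,2^{-j}V,\qquad
P:=\sup_{i\ge0}\,\omega_i^{6q+4}\min\{1,2^{-i}V\}^\kappa .
\]
We apply Proposition~\ref{prop:cacc} a second time, on $K_{r_j-h_j}\times[t',t]$ with $L=L'=L_{j+1}$ and $b=b'=b_{j+1}$. This gives
\begin{equation}\label{eq:step}
\DD(u(t);K_{r_{j+1}},L_{j+1})\le C_*\Big(\frac P\Theta+2^{-m_0}\Big)2^{-j}V,
\end{equation}
where $C_*$ depends only on $n,N,q$.

It remains to bound $P$. If $i=\log_2V+y$ with $y\ge0$, then $\omega_i\le(1+J^{-1}\log_2V)(1+y)$ and $2^{-i}V=2^{-y}$. For smaller $i$ we use the monotonicity of $\omega_i$. Since $\log_2V\le C(J+\log\Theta)$, we conclude that
\[
P\le C(1+J^{-1}\log_2V)^{6q+4}\le C(1+\log\Theta)^{6q+4}.
\]
We first fix $m_0$ with $C_*2^{-m_0}\le\frac14$, and then $\Theta\ge64m_0^2$ with $C_*P/\Theta\le\frac14$. Now \eqref{eq:step} gives \eqref{eq:ind} for $j+1$. Letting $j\to\infty$, we obtain $\DD(u(\bar t);K_{\varrho/2},2)=0$.

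(b) We repeat the induction with $\delta=1$, $q=2$ and $V=\ell^n$, and with all cubes replaced by $K$. Condition \eqref{eq:short} and the parameters $h_j,m_j$ are not needed, and $\log_2V\le nJ$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:per}}\label{sec:proof}

For $M,\lambda,A>0$ and a point $(x_1,t_1)$ we put
\begin{equation}\label{eq:scale}
\tilde u(x,t):=\frac1M\,u\Big(x_1+\frac M\lambda x,\ t_1+\frac{M^2}{\lambda A}t\Big),\qquad
\tilde F(s):=\frac{F(\lambda s)}{\lambda A}.
\end{equation}
Then $\tilde u$ is a weak solution for $\tilde F$. Its gradient and flux are $Du/\lambda$ and $\sigma/A$ at the corresponding points, and $\tilde F'(s)=F'(\lambda s)/A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $(x_1,t_1)\in B_{r/2}(x_0)\times(t_0-\tau/2,t_0)$, and use \eqref{eq:scale} with $A=F'(\lambda)$. Since $\lambda\ge2s_0$, we are in the local case, and $\tilde F'(2)\ge1+\delta$. If $c$ is large, \eqref{eq:size} ensures that $|\tilde u|\le1$ near the closed cylinder of Proposition~\ref{prop:iter}(a) with $\bar t=0$. Hence $|Du(t_1)|\le2\lambda$ in a neighborhood of $x_1$.

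(b), (c) For large $\lambda$ put $\delta(\lambda):=\min\{1,F'(2\lambda)/F'(\lambda)-1\}$. Let $(i,m)=(1,2)$ in case (b) and $(i,m)=(2,5)$ in case (c). If we had $\delta(\lambda)=O(\lambda^{-i}\log^m\lambda)$, then for large $s$
\[
\gamma(s)\le\log\frac{F'_\infty}{F'(s)}\le\sum_{j\ge0}\delta(2^js)=O(s^{-i}\log^ms),
\]
contrary to the assumption. So there are $\lambda_k\to\infty$ with
\begin{equation}\label{eq:seq}
\frac{\lambda_k^i\,\delta(\lambda_k)}{\log^m\lambda_k}\to\infty .
\end{equation}
In particular, $\log(2/\delta(\lambda_k))\le3\log\lambda_k$ for large $k$. In case (b), both conditions in \eqref{eq:size} hold for large $k$, whatever $M,r,\tau$ are. In case (c), the first one holds for large $k$, and we choose $\tau$ to satisfy the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
We use \eqref{eq:scale} with $(x_1,t_1)=(0,0)$ and $A=F'(2\lambda)-F'(\lambda)$. The new period is $\ell\lambda/M$. If it is less than $1$, we replace it by an integer multiple lying in $[1,2)$. Proposition~\ref{prop:iter}(b) then gives the estimate. The last assertion follows from \eqref{eq:seq} with $(i,m)=(1,2)$, which was derived without \eqref{H}.
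\end{proof}

The system entered the proof of Theorem~\ref{thm:main}(a) only through the identity $\partial_tw=\dive\varsigma$ and inequality \eqref{eq:point}. This leads to the extension announced in the introduction.

\begin{thm}\label{thm:shell}
Let $F$ satisfy \eqref{H}, and let $\lambda\ge2s_0$ and $C_0\ge1$. Let $f:\Omega_T\times\R^{Nn}\to\R$ be measurable in $(x,t)$ and convex in $\xi$, with
\begin{align*}
f(x,t,\xi)&=F(|\xi|)&&\text{for }\lambda/2\le|\xi|\le3\lambda,\\
f(x,t,\xi)&\le C_0\lambda F'(\lambda)(|\xi|/\lambda)^q&&\text{for }|\xi|\ge3\lambda .
\end{align*}
Let $u\in C^0((0,T);L^2_\loc(\Omega,\R^N))$ solve $\partial_tu=\dive\sigma$, where $\sigma\in\partial_\xi f(x,t,Du)$ almost everywhere, and $Du\in L^p_\loc$, $\sigma\in L^{p'}_\loc$ for some $p\in(1,\infty)$. Then Theorem~{\rm\ref{thm:main}(a)} holds for $u$, with $c$ depending also on $C_0$.
\end{thm}

\begin{proof}
After scaling, $\lambda=F'(\lambda)=1$. For $1\le L\le L'\le2$, Lemma~\ref{lem:alg} remains true with $f(x,t,\cdot)$ in place of $F(|\cdot|)$. Indeed, \eqref{eq:alg1} uses only convexity along the ray through $\xi$. Inequality \eqref{eq:alg2} uses only the values in the shell and the bound $f\le C(1+|\xi|)^q$, which holds for $|\xi|\le3$ by convexity.

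Hence, for fixed $\nu$ and $\Xi$, the pair $(Du,\sigma)$ satisfies \eqref{eq:point} almost everywhere with $e=0$. We mollify this inequality and apply Jensen's inequality on the right. This gives \eqref{eq:point} for $(Dw,\varsigma)$ with
\[
e:=|\langle\sigma,Du\rangle_\eps-\langle\varsigma,Dw\rangle|,
\]
which tends to $0$ in $L^1_\loc$. The rest of the proof is unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:sob}}\label{sec:sob}

After rescaling time we may assume that $F'_\infty=1$. Then $\gamma=1-F'$. Since $F^*=\infty$ on $(1,\infty)$, the flux of a weak solution satisfies $|\sigma|\le1$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
We use Lemma~\ref{lem:key} again, but now the gradient level $L$ lies far above the one that corresponds to the flux level $b$.

Fix cubes $K'\Subset K\Subset\Omega$ and times $0<t_1<t_2<T$ with $u(t_1)\in BV(K,\R^N)$. Almost every $t_1$ has this property. By \eqref{eq:scale} with $\lambda=A=1$, we may assume that $|u|\le1$ near the closure of $Q:=K\times(t_1,t_2)$. We take $\eta=\psi^2$, where $\psi$ is a weight on $K$ that equals $1$ on $K'$. In this proof $C$ may depend on all these data and on $u$. In particular,
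\[
\eta|\Xi_k|+\eta|\Xi_k|^2\le C .
\]

\emph{Choice of the levels.} Along a fixed sequence $\eps\to0$, put
\[
\mathfrak m(s):=\liminf_{\eps\to0}|Q\cap\{|Dw|>s\}| .
\]
By Fatou's lemma, $\int_0^\infty\mathfrak m\,ds\le|Du|(\overline Q)<\infty$. Let $\vartheta\in(0,1)$ be smaller than the side of $K$. By (a), there is $s>0$ with $\mathfrak m(s)<\vartheta^2\gamma(s)$. We set
\[
\gamma_0:=\frac{\gamma(s)}2,\quad b:=1-\gamma_0,\quad S:=\min\{y:F'(y)\ge b\},\quad\Lambda:=\frac1{\vartheta\gamma_0},\quad L:=S+\Lambda .
\]
Then $S>s$ and $b\in\partial F(S)$. We also pick $S'\ge L$ with $F'(S')\ge b+\gamma_0/2$.

Let $B:=Q\cap\{|\varsigma|>b\}$. On $B\cap\{|Dw|\le s\}$, the inequality $F^*(|\varsigma|)\ge|\varsigma|S-F(S)$ gives
\[
e\ge\int_{|Dw|}^S(|\varsigma|-F'(y))\,dy\ge\int_s^S(b-F'(y))\,dy>0 .
\]
Since $e\to0$ in $L^1(Q)$, it follows that
\begin{equation}\label{eq:B}
\liminf_{\eps\to0}|B|\le\mathfrak m(s)\le2\vartheta^2\gamma_0 .
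\end{equation}

\emph{The estimate.} For unit $\nu$ we split
\[
\langle\varsigma-b\nu,Dw-L\nu+\Xi\rangle=\langle\varsigma-b\nu,Dw-S\nu\rangle+\big[\Lambda(b-\langle\varsigma,\nu\rangle)+\langle\varsigma-b\nu,\Xi\rangle\big].
\]
By \eqref{eq:subgrad} and \eqref{eq:alg1}, the first term is at least $\frac{\gamma_0}2(|Dw|-S')_+-e$. Outside $B$ we have $|\varsigma-b\nu|^2\le2(b-\langle\varsigma,\nu\rangle)$, so the bracket is at least $-|\Xi|^2/(2\Lambda)$. On $B$ it is at least $-\Lambda\gamma_0-2|\Xi|$, because $|\varsigma|\le1$. Let $B_t$ be the time slice of $B$. As $S'\ge L$, Lemma~\ref{lem:key} yields
\[
\frac12Y'(t)+\frac{\gamma_0}2\,\EE(w(t);K',S')\le C\vartheta\gamma_0+\frac C\vartheta|B_t|+\int_Ke\,dx .
\]
Since $L\ge1/\vartheta$, Proposition~\ref{prop:dist} applies at level $1$ to the map $x\mapsto u(x/L,t_1)$ on the cube $LK$. Scaling back, we get
\[
\DD(u(t_1);K,L)\le\frac CL\,|Du(t_1)|(K)\le C\vartheta\gamma_0 .
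\]
We integrate the differential inequality over $(t_1,t_2)$, let $\eps\to0$, use \eqref{eq:B} and divide by $\gamma_0$. This gives
\[
\int_{t_1}^{t_2}|D^su(t)|(K')\,dt\le\int_{t_1}^{t_2}\EE(u(t);K',S')\,dt\le C\vartheta .
\]
The constant does not depend on $\vartheta$, so (b) follows.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
Suppose that $\int_0^\infty\gamma\,ds<\infty$. We give an explicit solution that displays the phenomenon found in \cite{BD}. For $0<y<1$ let $g(y):=|\{s\ge0:\gamma(s)>y\}|$. Then
\[
\int_0^1g\,dy=\int_0^\infty\gamma\,ds<\infty,\qquad F(g(y))+F^*(1-y)=(1-y)g(y).
\]
On $(-1,1)^n\times(0,1)$ we define
\[
u^1(x,t):=\sign(x_1)\Big(1-t+\int_0^{|x_1|}g\,dy\Big),\qquad\sigma^1_1(x,t):=1-|x_1|,
\]
and let all other components of $u$ and $\sigma$ vanish. Then $u$ is bounded and $\partial_tu=\dive\sigma$. The jump of $u^1$ across $\{x_1=0\}$ equals $2(1-t)>0$, and $\sigma_1^1=1=F'_\infty$ there. Hence
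\[
F(|Du|)+F^*(|\sigma|)=\sigma^1_1D_1u^1\qquad\text{as measures}.
\]
Since $\sigma$ is Lipschitz, an integration by parts gives equality in \eqref{eq:energy}. So $u$ is a weak solution, and $u(t)\notin W^{1,1}_\loc$ for every $t\in(0,1)$.
\end{proof}

\end{document}
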